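\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,microtype}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{terminology}{Terminology}

\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\ldim}{\operatorname{\underline{dim}}}
\newcommand{\udim}{\operatorname{\overline{dim}}}

\begin{document}

\title{On uniform recurrence for Axiom A diffeomorphisms of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a basic set of a $C^{1+\gamma}$ surface diffeomorphism $f$. We consider the sets
\[
\U(\alpha)=\{x\in\Lambda:\ \text{for all large $N$ there is $1\le n\le N$ with } d(f^nx,x)\le e^{-\alpha N}\},
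\]
and their analogues with $N$ replaced by a Birkhoff sum in the exponent. We prove a variational principle which, for all but countably many $\alpha$, gives their Hausdorff and packing dimensions in terms of the entropies and Lyapunov exponents of invariant measures. The Hausdorff dimension is positive exactly when $\alpha<\alpha_c=\max_\mu(1/\lambda^u(\mu)+1/\lambda^s(\mu))^{-1}$, and we find its asymptotics at $0$ and at $\alpha_c$. For area preserving maps and the rates $\|Df^N\|^{-\alpha}$ we obtain a closed formula, which corrects the one in the literature for toral automorphisms. A smooth Anosov diffeomorphism of the $2$-torus has $\alpha_c=h_{\rm top}/2$ if and only if it is smoothly conjugate to a linear one.
\end{abstract}

\maketitle

\section{Introduction}

By Poincar\'e's theorem, a typical orbit of a measure preserving system comes back arbitrarily close to its starting point. The work of Boshernitzan \cite{Bos} and of Barreira and Saussol \cite{BS} tells how fast this happens. Points that return much faster form exceptional sets. When a close return is required only at infinitely many times, the Hausdorff dimension of these sets is known for many systems, linear or not; see \cite{TW,SW,HP} and the survey \cite{HHL}.

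Dirichlet's theorem has a different form: it provides a good approximation before time $N$ for \emph{every} $N$. Uniform problems of this kind were studied for rotations by Kim and Liao \cite{KL}. Bugeaud and Liao \cite{BL} considered the points whose orbit under a $\beta$-transformation comes within $\beta^{-\alpha N}$ of a target before time $N$, for all large $N$, and found the dimension $(1-\alpha)^2/(1+\alpha)^2$. Zheng and Wu \cite{ZW} obtained the same value for returns to the starting point. For nonlinear expanding maps there are results on the uniform approximation of other points \cite{KKP,HL,Zh}. In particular, Zhang \cite{Zh} gave upper and lower dimension bounds for a fixed target in a self-conformal set.

The hyperbolic case was taken up by Lamprinakis, Persson and Rodriguez Sponheimer \cite{LPR}. For a hyperbolic automorphism of $\mathbb T^2$ with expanding eigenvalue $\lambda$, and the rate $|\lambda|^{-\alpha N}$, they state that the uniform recurrence set has dimension
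\begin{equation}\label{eq:LPR}
2\Bigl(\frac{1-\alpha}{1+\alpha}\Bigr)^2,\qquad \frac{(1-\sqrt{2\alpha})^2}{\alpha},\qquad \frac{1-3\alpha}{1-\alpha},\qquad 0
\end{equation}
on the four intervals cut out by $3-2\sqrt2$, $2-\sqrt3$ and $1/3$, respectively. We will see that the last two expressions need to be corrected.

We know of no such result for a nonlinear map, where a new difficulty appears. A close return forces the orbit to repeat a piece of itself. The length of this piece depends on the Lyapunov exponents along it. These in turn depend on all earlier choices and repetitions, and consecutive repetitions may overlap. In this paper we treat the problem for every basic set of a surface diffeomorphism.

Throughout, $f$ is a $C^{1+\gamma}$ diffeomorphism of a Riemannian manifold, and $\Lambda$ is an infinite, compact, topologically mixing, locally maximal hyperbolic set. We assume that $Df$ is conformal on each of the bundles $E^u$ and $E^s$ over $\Lambda$, which is automatic on surfaces. Put
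\[
\phi^u=\log\|Df|E^u\|,\qquad \phi^s=-\log\|Df|E^s\|.
\]
For an invariant probability measure $\mu$ on $\Lambda$, let $h_\mu$ be its entropy, $\mu(\psi)=\int\psi\,d\mu$, and $\lambda^u(\mu)=\mu(\phi^u)$, $\lambda^s(\mu)=\mu(\phi^s)$. As in \cite{HV}, we allow the rate to be given by a Birkhoff sum. Fix a continuous function $\varphi$ with $\mu(\varphi)>0$ for every $\mu$, and for $\alpha>0$ let
\[
\U(\alpha):=\bigl\{x\in\Lambda:\ \text{for all large $N$ there is $1\le n\le N$ with } d(f^nx,x)\le e^{-\alpha S_N\varphi(x)}\bigr\}.
\]
The main cases are $\varphi=1$ and $\varphi=\phi^u$. The dynamics enters our results only through the compact convex set
\[
K:=\bigcup_\mu\ \Bigl[0,\frac{h_\mu}{\mu(\varphi)}\Bigr]\times\Bigl\{\frac{\lambda^u(\mu)}{\mu(\varphi)}\Bigr\}\times\Bigl\{\frac{\lambda^s(\mu)}{\mu(\varphi)}\Bigr\},
\]
whose points we write as $\vv=(h,u,s)$. Intervals of positions or of times always consist of integers.

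\begin{definition}
A \emph{template} is a sequence $\omega=(\omega_i)_{i\in\Z}$ over a countable alphabet in which every letter carries a label $(h,u,s)\in K$. Different letters may have the same label. For a finite set $I\subset\Z$, let $h(I)$, $u(I)$, $s(I)$ be the sums of the coordinates of the labels of $\omega_i$, $i\in I$. Let $H(I)$ be the sum of $h$ over the \emph{distinct} letters occurring in $I$.

For $t>0$ put $I(t)=[-b(t),a(t))$, where $a(t)$ and $b(t)$ are the least positive integers with $u[0,a(t))\ge t$ and $s[-b(t),0)\ge t$. Set
\[
\ldim\omega=\liminf_{t\to\infty}\frac{H(I(t))}{t},\qquad \udim\omega=\limsup_{t\to\infty}\frac{H(I(t))}{t}.
\]
We say that $\omega$ has \emph{rate} $\alpha$ if there are positive integers $n_1<n_2<\cdots$ such that
\[
\omega_{i+n_k}=\omega_i\qquad\text{for all $k$ and all } i\in I(\alpha n_{k+1}).
\]
Let $\Delta(\alpha)$ and $\overline\Delta(\alpha)$ be the suprema of $\ldim\omega$ and of $\udim\omega$ over all templates of rate $\alpha$.
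\end{definition}

A letter stands for a long orbit segment, chosen freely among those with prescribed exponents. Equal letters stand for equal choices, and $I(t)$ corresponds to a ball of radius $e^{-t}$. Our main result says that this model is exact.

\begin{theorem}\label{thm:vp}
If $0<\alpha<\beta$, then
\[
\dim_H\U(\alpha)\ge\Delta(\beta)\qquad\text{and}\qquad\dim_H\U(\beta)\le\Delta(\alpha).
\]
Hence $\dim_H\bigcup_{\beta>\alpha}\U(\beta)=\sup_{\beta>\alpha}\Delta(\beta)$ for every $\alpha\ge0$, and
\[
\dim_H\U(\alpha)=\Delta(\alpha)
\]
at every point of continuity of the non-increasing function $\Delta$. The same holds with $\dim_P$ and $\overline\Delta$ in place of $\dim_H$ and $\Delta$.
\end{theorem}

The principle leads to explicit answers. Put
\[
\chi(\vv)=\chi(u,s)=\Bigl(\frac1u+\frac1s\Bigr)^{-1},\qquad \alpha_c=\max_K\chi,\qquad \delta^u=\max_K\frac hu,\qquad\delta^s=\max_K\frac hs.
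\]
It is classical that $\dim_H\Lambda=\delta^u+\delta^s$ \cite{MM,Ba}. The maxima defining $\delta^u$ and $\delta^s$ are attained at unique points $\vv^+=(h^+,u^+,s^+)$ and $\vv^-=(h^-,u^-,s^-)$. These come from the equilibrium states of $-\delta^u\phi^u$ and $-\delta^s\phi^s$ \cite{Bow}.

\begin{theorem}\label{thm:asym}
\begin{enumerate}
\item[(a)] If $\alpha<\alpha_c$, then $\dim_H\U(\alpha)>0$. If $\alpha\ge\alpha_c$, then $\dim_H\U(\alpha)=\dim_P\U(\alpha)=0$.
\item[(b)] As $\alpha\uparrow\alpha_c$, with $\eps=1-\alpha/\alpha_c$,
\[
\dim_H\U(\alpha)=\bigl(1+O(\eps^{1/4})\bigr)M(\alpha),\qquad M(\alpha):=\max_{\vv\in K}\frac{h}{4\alpha}\Bigl(1-\frac{\alpha}{\chi(\vv)}\Bigr)_+^2 .
\]
\item[(c)] As $\alpha\downarrow0$,
\[
\dim_H\U(\alpha)=\dim_H\Lambda-4c_*\alpha+o(\alpha),\qquad c_*:=\frac{\delta^u}{u^+}\Bigl(1+\frac{u^-}{s^-}\Bigr).
\]
\end{enumerate}
\end{theorem}

Thus the critical exponent solves a problem of ergodic optimization. The dimension vanishes to exactly second order at $\alpha_c$ if some optimizing measure has positive entropy, and faster otherwise. For example, take $\varphi=1$ and a piecewise affine area preserving horseshoe with two branches of different expansion. Then (b) gives the order $\eps^3\log(1/\eps)$.

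For $\alpha<\chi(\vv)$ define
\[
D(\alpha;\vv):=\min\Biggl\{\Bigl(\frac hu+\frac hs\Bigr)\Bigl(\frac{u-\alpha}{u+\alpha}\Bigr)^2,\ \frac h\alpha\Bigl(1-\sqrt{\frac\alpha u+\frac\alpha s}\,\Bigr)^2\Biggr\},
\]
and let $D(\alpha;\vv)=0$ for $\alpha\ge\chi(\vv)$.

\begin{theorem}\label{thm:closed}
For all $\alpha>0$ we have $\dim_H\U(\alpha)\ge\max_{\vv\in K}D(\alpha;\vv)$. Equality holds for all $\alpha$ if $u$ and $s$ are constant on $K$.
\end{theorem}

By Theorem~\ref{thm:asym}(c), equality fails for small $\alpha$ whenever $\vv^+\ne\vv^-$. So a single measure does not suffice in general.

\begin{corollary}\label{cor:area}
Let $f$ be an area preserving surface diffeomorphism and $\varphi=\phi^u$, so that the rate is $\|D_xf^N|E^u\|^{-\alpha}$. Then
\[
\dim_H\U(\alpha)=\frac{\dim_H\Lambda}{2}\cdot
\begin{cases}
2\frac{(1-\alpha)^2}{(1+\alpha)^2}, & 0<\alpha\le3-2\sqrt2,\\[6pt]
\frac{(1-\sqrt{2\alpha})^2}{\alpha}, & 3-2\sqrt2\le\alpha\le1/2,\\[6pt]
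0,&\alpha\ge1/2.
\end{cases}
\]
\end{corollary}

For toral automorphisms this agrees with \eqref{eq:LPR} up to $\alpha=2-\sqrt3$, and it is larger on $(2-\sqrt3,1/2)$. The reason is that \cite{LPR} discards return times with $\alpha n_{k+1}>n_k$, on the grounds that they leave no free digits. To see that they do leave free digits, define words by $w_{k+1}=w_k^5v_kw_k^4$, where $v_k$ is an arbitrary word as long as $w_k$. The two-sided sequence that reads $w_k^4.w_k^5$ around the origin for every $k$ recurs uniformly with $\alpha=2/5$, and all the $v_k$ are free.

The critical exponent also recognizes the linear maps.

\begin{corollary}\label{cor:rigid}
Let $f$ be a $C^\infty$ Anosov diffeomorphism of $\mathbb T^2$ and $\varphi=1$. Then $\alpha_c\ge h_{\rm top}(f)/2$. Moreover, $\dim_H\U(h_{\rm top}(f)/2)=0$ if and only if $f$ is $C^\infty$ conjugate to a linear automorphism.
\end{corollary}

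We do not know whether $\Delta$ is always continuous. At a jump, Theorem~\ref{thm:vp} only places $\dim_H\U(\alpha)$ between the one-sided limits. Theorems~\ref{thm:asym} and~\ref{thm:closed} have no exceptional values of $\alpha$.

The counting of free and fixed blocks along geometric sequences of times comes from \cite{BL,LPR}. The form of Theorem~\ref{thm:vp}, and the word ``template'', are borrowed from the variational principle of Das, Fishman, Simmons and Urba\'nski \cite{DFSU} in the geometry of numbers, although our objects and proofs are different. To handle overlapping repetitions, we extract a template from each individual orbit and compress the orbit in the manner of Ziv and Lempel \cite{ZL}. The idea of controlling such a compression by the number of distinct subwords appears in \cite{RRRS}.

Sections~\ref{sec:lower} and~\ref{sec:upper} contain the lower and upper bounds for $\Delta$. In Section~\ref{sec:relation} we relate templates to orbits and prove Theorem~\ref{thm:vp}. The remaining statements are deduced in Section~\ref{sec:conclusion}.

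Replacing $\varphi$, $\phi^u$, $\phi^s$ by their averages over a long fixed time changes Birkhoff sums by bounded amounts and does not change $K$. This does not affect Theorem~\ref{thm:vp}, which compares distinct exponents. We therefore assume from now on that the three functions are positive. The letters $C,c$ denote positive constants which, unless stated otherwise, depend only on $f$, $\Lambda$ and $\varphi$.

\section{Preliminaries}

\subsection{Balls and orbit segments}
For $x\in\Lambda$ and $t>0$, let $J_x(t)=[-b,a)$, where $a$ and $b$ are the least positive integers with
\[
\sum_{0\le i<a}\phi^u(f^ix)\ge t,\qquad\sum_{-b\le i<0}\phi^s(f^ix)\ge t.
\]

\begin{lemma}\label{lem:geo}
There is $\rho_0>0$ such that the following hold for $x,y\in\Lambda$ and $t>0$.
\begin{enumerate}
\item[(a)] If $d(f^ix,f^iy)\le\rho_0$ for all $i\in J_x(t)$, then $d(x,y)\le Ce^{-t}$.
\item[(b)] $d(f^ix,f^iy)\le Ce^t\,d(x,y)$ for all $i\in J_x(t)$.
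\end{enumerate}
\end{lemma}

\begin{proof}
This is standard; see \cite{Ba}. For nearby $x,y$, let $z\in W^u_{\rm loc}(x)\cap W^s_{\rm loc}(y)$ and $z'\in W^s_{\rm loc}(x)\cap W^u_{\rm loc}(y)$. By transversality, $d(x,y)\asymp d(x,z)+d(x,z')$. By conformality and bounded distortion, $d(f^ix,f^iz)\asymp e^{S_i\phi^u(x)}d(x,z)$ for $i\ge0$, as long as either side stays small. Meanwhile $d(f^iz,f^iy)\le Cd(x,y)$. The analogous estimates hold for $z'$ at negative times, and both claims follow. In (b) there is nothing to prove unless $e^td(x,y)$ is small.
\end{proof}

The next two lemmas are forms of the variational principle for entropy. We write $B_L(y,\rho)$ for the set of $x\in\Lambda$ with $d(f^ix,f^iy)\le\rho$ for $0\le i<L$.

\begin{lemma}\label{lem:blocks}
Let $\eps>0$. There are $\rho\in(0,\rho_0/2)$ and $L\ge1$ with the following property. For every $\vv=(h,u,s)\in K$ there are an integer $m=m(\vv)$ and a non-empty $(m,3\rho)$-separated set $E(\vv)\subset\Lambda$ with $\#E(\vv)\ge e^{L(h-\eps)}$, such that:
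\begin{enumerate}
\item[(a)] every two-sided concatenation of segments $(y,\dots,f^{m(\vv)-1}y)$, with $y\in E(\vv)$ and $\vv\in K$, is $\rho$-shadowed by a unique orbit in $\Lambda$;
\item[(b)] if $y\in E(\vv)$ and $x\in B_m(y,\rho)$, then $S_m\varphi(x)$, $S_m\phi^u(x)$, $S_m\phi^s(x)$ equal $L$, $Lu$, $Ls$, up to factors in $[1-\eps,1+\eps]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness it suffices to treat finitely many $\vv$, with a smaller $\eps$. By the ergodic decomposition we may assume that each of them comes from a finite convex combination $\mu=\sum_jp_j\mu_j$ of ergodic measures. Let $\eps'>0$ be much smaller than $\eps$, and take $\rho$ small. By Katok's entropy formula \cite{Ka} and the ergodic theorem, for all large $n$ there is an $(n,5\rho)$-separated set of at least $e^{n(h_{\mu_j}-\eps')}$ points whose averages of $\varphi,\phi^u,\phi^s$ are within $\eps'$ of the $\mu_j$-integrals. Use this with $n=\lfloor Lp_j/\mu(\varphi)\rfloor$.

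By specification \cite{KH}, any choice of one segment for each $j$ can be $\rho$-shadowed by a single orbit segment that begins and ends as close as we like to a point of $\Lambda$ fixed in advance. The gaps have a fixed length, independent of $L$. Let $E(\vv)$ consist of the initial points of these segments. For large $L$ this gives the cardinality bound and (b). The shadowing lemma and expansivity give (a).
\end{proof}

\begin{lemma}\label{lem:count}
Let $\eps>0$. There are $\rho\in(0,\rho_0/6)$, an integer $L$, a finite set $E\subset\Lambda$ and invariant measures $\mu_y$, $y\in E$, such that the sets $B_L(y,\rho)$ cover $\Lambda$,
\[
\sum_{y\in E}e^{-Lh_{\mu_y}}\le e^{\eps L},
\]
and $|L^{-1}S_L\psi(x)-\mu_y(\psi)|\le\eps$ for all $x\in B_L(y,2\rho)$ and $\psi\in\{\varphi,\phi^u,\phi^s\}$.
\end{lemma}

\begin{proof}
Choose $\rho$ so that the three functions vary by at most $\eps/2$ over distances $2\rho$. Let $E_L$ be a maximal $(L,\rho)$-separated set. Cover the range of $(\varphi,\phi^u,\phi^s)$ and its convex hull by finitely many closed cubes $Q$ of side $\eps/2$. Let $E_L(Q)$ be the set of $y\in E_L$ whose vector of averages over time $L$ lies in $Q$.

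Suppose that $E_L(Q)$ is non-empty for infinitely many $L$. Misiurewicz's argument \cite[proof of Theorem~8.6]{Wa} gives a weak limit $\mu_Q$ of the averaged orbit measures of these sets with $h_{\mu_Q}\ge\limsup_L L^{-1}\log\#E_L(Q)$. Its vector of integrals lies in $Q$. Now take $L$ large and $E=E_L$, and let $\mu_y=\mu_Q$ for a cube with $y\in E_L(Q)$.
\end{proof}

\subsection{The structure of a template}

\begin{terminology}
Let $\omega$ have rate $\alpha$, with times $n_k$. Write
\[
I_k=I(\alpha n_{k+1})=[-b_k,a_k),\qquad W_k=[-b_k,n_k+a_k),\qquad\theta_k=n_{k+1}/n_k.
\]
On $W_k$, the template agrees with an $n_k$-periodic sequence, which we call $p_k$. The \emph{overlap} and the \emph{free length} at step $k$ are
\[
\ell_k=|W_k|-n_{k+1},\qquad r_k=\max\{-\ell_k,0\}.
\]
Put $G_k=H[0,n_k)=H(W_k)$ and $g_k=G_k/n_k$. Let $\bar\vv_k=(\bar h_k,\bar u_k,\bar s_k)\in K$ be the mean label over a period of $p_k$. A \emph{factor} is a finite word of consecutive letters. We use $h(w)$, $u(w)$, $s(w)$ for words as we do for sets of positions.
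\end{terminology}

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item[(a)] A period of $p_{k+1}$ consists of a factor of $p_k$ followed by $r_k$ further letters. In particular, $G_k\le G_{k+1}\le G_k+r_k\max_Kh$.
\item[(b)] Every factor of $p_{k+1}$ of length at most $\ell_k$ is a factor of $p_k$.
\item[(c)] If $\ldim\omega>\sigma>0$, then $g_k\ge\sigma\alpha\theta_k$ for all large $k$, and $r_k>0$ for infinitely many $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W_k\subset W_{k+1}$, the sequences $p_k$ and $p_{k+1}$ agree on $W_k$. The period starting at $-b_k$ gives (a). Every factor of $p_{k+1}$ has an occurrence starting in $[-b_k,n_{k+1}-b_k)$. If its length is at most $\ell_k$, this occurrence lies in $W_k$, which proves (b). Finally, $H(I(\alpha n_{k+1}))\le G_k$. This gives the first claim in (c), and the second follows from (a).
\end{proof}

\section{Lower bound}\label{sec:lower}

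We prove two estimates by constructing templates. The first is
\begin{equation}\tag{I}\label{eq:I}
\Delta(\alpha)\ge D(\alpha;\vv)\qquad\text{for all }\vv\in K,
\end{equation}
and the second, valid for small $\alpha$, is
\begin{equation}\tag{II}\label{eq:II}
\Delta(\alpha)\ge\delta^u+\delta^s-4c_*\alpha-C\alpha^2.
\end{equation}

Fix $\vv=(h,u,s)$ with $h>0$ and $\kappa:=\alpha/\chi(\vv)<1$. For $\theta>1$ put
\[
g(\theta)=h\,\frac{(1-\kappa)\theta-1}{\theta-1},\qquad d_1(\theta)=\frac{g(\theta)+hu/s}{u+\alpha\theta},\qquad d_2(\theta)=\frac{g(\theta)}{\alpha\theta}.
\]

\begin{lemma}\label{lem:calculus}
We have $\max_{\theta>1}\min\{d_1(\theta),d_2(\theta)\}=D(\alpha;\vv)$.
\end{lemma}

\begin{proof}
By differentiation, $d_1$ is maximal at $\theta=2u/(u-\alpha)$ and $d_2$ is maximal at $\theta=1/(1-\sqrt\kappa)$. The two maxima are, in this order, the two terms in the definition of $D$. Observe that $d_1$ is a weighted mean of $d_2$ and $h/s$. If $\max d_2\le h/s$, then $d_2\le d_1$ everywhere and the claim follows. Otherwise $\max d_1>h/s$. Then $d_1\le d_2$ at the maximum point of $d_1$, and the claim follows again.
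\end{proof}

\begin{proof}[Proof of \eqref{eq:I}]
We may assume that $h>0$ and $\kappa<1$. By Lemma~\ref{lem:calculus} and continuity, it suffices to find a template with $\ldim\omega\ge\min\{d_1(\theta),d_2(\theta)\}$ for each $\theta$ with $g=g(\theta)>0$ and $d_2(\theta)\ne h/s$. The last condition excludes at most two values of $\theta$.

All letters will have the label $\vv$. For $k\ge k_0$, with $k_0$ large, let
\[
n_k=\lfloor\theta^k\rfloor,\qquad a_k=\lceil\alpha n_{k+1}/u\rceil,\qquad b_k=\lceil\alpha n_{k+1}/s\rceil.
\]
Start with any $n_{k_0}$-periodic sequence $p_{k_0}$. Let $p_{k+1}$ be the $n_{k+1}$-periodic sequence that equals $p_k$ on $[-b_k,n_k+a_k)$ and has a word $F_k$ of distinct new letters on $[n_k+a_k,n_{k+1}-b_k)$. The $p_k$ converge to a template $\omega$ of rate $\alpha$, and
\[
h|F_k|=(\theta-1)g\theta^k+O(1),\qquad b_{k+1}-b_k=(\theta-1)\alpha\theta^{k+1}/s+O(1).
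\]
On $[-b_{k+1},-b_k)$ the template equals $p_{k+1}$. Hence, reading to the left from $-b_k$, we first meet the last $\min\{|F_k|,b_{k+1}-b_k\}$ letters of $F_k$.

Suppose that $d_2<h/s$. Then $|F_k|<b_{k+1}-b_k$ for large $k$, so all of $F_k$ appears on the left. For $\alpha n_{k+1}\le t\le\alpha n_{k+2}$ we get
\[
H(I(t))\ge g\theta^k+h\min\{|F_k|,(t-\alpha n_{k+1})/s\}-O(k).
\]
The right-hand side is concave in $t$ and equals $(d_2+o(1))t$ at both endpoints. Thus $\ldim\omega\ge d_2$.

Suppose that $d_2>h/s$. Then all but finitely many negative positions carry distinct letters. The first $e=|F_k|-(b_{k+1}-b_k)$ letters of $F_k$ do not occur there. They occur on the right, starting at $n_k+a_k$. With $t_k=u(n_k+a_k)=(u+\alpha\theta)\theta^k+O(1)$, we get for $t_k\le t\le t_{k+1}$
\[
H(I(t))\ge ht/s+(g-h\alpha\theta/s)\theta^k+h\min\{e,(t-t_k)/u\}-O(k).
\]
This is concave in $t$ and equals $(d_1+o(1))t$ at both endpoints. Thus $\ldim\omega\ge d_1$.
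\end{proof}

\begin{proof}[Proof of \eqref{eq:II}]
Put distinct letters with label $\vv^-$ at the negative positions. Let $n_k=2^k$ for $k\ge k_0$. Fill the remaining positions from left to right. On $Z_k=n_k+I(\alpha n_{k+1})$, copy the letters of $I(\alpha n_{k+1})$. Elsewhere, use new letters with label $\vv^+$. Whatever the labels are, $I(\alpha n_{k+1})\subset[-C\alpha n_k,C\alpha n_k]$. So for small $\alpha$ the $Z_k$ are disjoint and lie to the right of their sources. The template is therefore well defined and has rate $\alpha$.

We have $u(Z_k)=(1+u^-/s^-)\alpha n_{k+1}+O(1)$. Let $t$ be large and let $Z_k$ be the last of these blocks that meets $I(t)$. Then $t\ge(1-C\alpha)u^+n_k$. Since $h^-=\delta^ss^-$ and $h^+=\delta^uu^+$,
\[
H(I(t))\ge(\delta^u+\delta^s)t-\delta^u\sum_{j\le k}u(Z_j)\ge(\delta^u+\delta^s)t-4\delta^u(1+u^-/s^-)\alpha n_k-O(k).
\]
Dividing by $t$ gives \eqref{eq:II}.
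\end{proof}

\section{Upper bound}\label{sec:upper}

In this section $\omega$ is an arbitrary template of rate $\alpha$. Its times $n_k$ need not be geometric, and overlaps are allowed.

\subsection{Constant exponents}
If $K=[0,h]\times\{u\}\times\{s\}$ and $\vv=(h,u,s)$, then
\begin{equation}\tag{III}\label{eq:III}
\Delta(\alpha)\le D(\alpha;\vv).
\end{equation}

\begin{proof}[Proof of \eqref{eq:III}]
Let $\ldim\omega>\sigma>0$ and $\kappa=\alpha/\chi(\vv)$. We have $r_k\le((1-\kappa)n_{k+1}-n_k)_+$, so $\kappa<1$ by Lemma~\ref{lem:structure}(c). For $t=u(n_k+a_k)$, the interval $I(t)$ consists of $W_k$ and at most $un_k/s+O(1)$ further positions. Hence, for large $k$,
\begin{equation}\label{eq:two}
g_k\ge\sigma\alpha\theta_k,\qquad g_k+hu/s+o(1)\ge\sigma(u+\alpha\theta_k).
\end{equation}
Let $g^*=\limsup g_k\le h$. If $r_k=0$, then $g_{k+1}\le g_k$. So $g_{k+1}\to g^*$ along some sequence of indices $k$ with $r_k>0$. For these indices $\theta_k\ge1/(1-\kappa)$ and
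\[
\theta_kg_{k+1}\le g_k+h\bigl((1-\kappa)\theta_k-1\bigr).
\]
The $\theta_k$ are bounded by \eqref{eq:two}, so we may assume that they converge to some $\theta>1$. In the limit we get $g^*\le g(\theta)$. Now \eqref{eq:two} gives $\sigma\le\min\{d_1(\theta),d_2(\theta)\}$, and Lemma~\ref{lem:calculus} applies.
\end{proof}

\subsection{The critical exponent}
In this subsection and the next, $\eps=1-\alpha/\alpha_c$ is positive and small. We first show that
\begin{equation}\tag{IV}\label{eq:IV}
\overline\Delta(\alpha)\le C\eps.
\end{equation}
The two halves of $I_k$ could use different labels, one with large $u$ and one with large $s$. The next lemma shows that periodicity prevents this from raising the threshold.

\begin{lemma}\label{lem:window}
There is $c_0\in(0,1]$, depending only on $K$, such that $\ell_k\ge c_0n_k-\eps n_{k+1}$ for all $k$.
\end{lemma}

\begin{proof}
Put $n=n_k$, $t=\alpha n_{k+1}$, $U=u[0,n)$ and $S=s[0,n)$. Write $b_k=mn+b'$ with $0\le b'<n$, and split the word at $[0,n)$ as $w'w$ with $|w|=b'$. Then $t\le s[-b_k,0)=(m+1)S-s(w')$. Therefore
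\[
u[-b_k,n)=(m+1)U+u(w)\ge\frac{tU}{S}+\frac US\,s(w')+u(w)\ge\frac{tU}S+cn.
\]
Adding $u[n,n+a_k)=u[0,a_k)\ge t$ gives the first of the inequalities
\[
u(W_k)\ge t\,\frac{U+S}{S}+cn,\qquad s(W_k)\ge t\,\frac{U+S}{U}+cn,
\]
and the second is symmetric. The function $\chi(u,s)$ is increasing, concave and homogeneous of degree one, hence superadditive. Its value at the pair of main terms above is $t$. Since the mean label of $W_k$ belongs to $K$,
\[
\alpha_c|W_k|\ge\chi(u(W_k),s(W_k))\ge\alpha n_{k+1}+cn_k/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:IV}]
By Lemma~\ref{lem:window}, $r_k\le\eps n_{k+1}$, and $r_k>0$ implies $n_{k+1}\ge c_0n_k/\eps\ge2n_k$. Summing Lemma~\ref{lem:structure}(a) gives $G_k\le C\eps n_k+O(1)$. For $\alpha n_k\le t\le\alpha n_{k+1}$ we have $H(I(t))\le G_k$, and the claim follows.
\end{proof}

\subsection{Near the critical exponent}
We now prove the sharper estimate
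\begin{equation}\tag{V}\label{eq:V}
\Delta(\alpha)\le(1+C\eps^{1/4})M(\alpha).
\end{equation}
The first step is to show that the exponents are almost evenly spread along each $p_j$. Put $\zeta_j=1-\alpha/\chi(\bar\vv_j)$, and note that $\zeta_j\le\eps$.

\begin{lemma}\label{lem:flat}
If $\ldim\omega>0$, then $\ell_j\ge(1-C\eps)n_j-\zeta_jn_{j+1}$ for all large $j$.
\end{lemma}

\begin{proof}
Let $k<j$ be the last index with $\ell_k<c_0n_k/2$. By Lemma~\ref{lem:structure}(c), it exists and is large when $j$ is large. By Lemma~\ref{lem:window}, $n_k\le C\eps n_{k+1}$ and $r_k\le\eps n_{k+1}$. By Lemma~\ref{lem:structure}(a), a factor $w$ of $p_{k+1}$ with $|w|\le n_{k+1}$ consists of at most two factors of $p_k$ and at most $r_k$ other letters. Hence
\[
\bigl|u(w)-\bar u_k|w|\bigr|\le C(n_k+r_k)\le C\eps n_{k+1}.
\]
By Lemma~\ref{lem:structure}(b) and the choice of $k$, every factor of $p_j$ of length at most $c_0n_{k+1}/2$ is a factor of $p_{k+1}$. A factor $w$ of $p_j$ with $|w|\le n_j$ can be cut into at most $Cn_j/n_{k+1}$ such pieces, so $|u(w)-\bar u_k|w||\le C\eps n_j$. A full period gives $|\bar u_j-\bar u_k|\le C\eps$. By periodicity, it follows that
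\[
\bigl|u(w)-\bar u_j|w|\bigr|\le C\eps n_j
\]
for \emph{every} factor $w$ of $p_j$. In particular $a_j\ge\alpha n_{j+1}/\bar u_j-C\eps n_j$. In the same way $b_j\ge\alpha n_{j+1}/\bar s_j-C\eps n_j$. Insert these bounds in $\ell_j=a_j+b_j+n_j-n_{j+1}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:V}]
Let $\ldim\omega>\sigma>0$ and $\eta=\eps^{1/4}$. Put $h^*=\max\{h:\vv\in K,\ \chi(\vv)\ge\alpha\}$. Consider the midpoint of a point attaining $h^*$ and a point with $\chi=\alpha_c$. By concavity it has $1-\alpha/\chi\ge\eps/2$, so
\begin{equation}\label{eq:hstar}
h^*\le32\,\alpha M(\alpha)\,\eta^{-8}.
\end{equation}

We only consider indices so large that Lemmas~\ref{lem:structure}(c) and~\ref{lem:flat} apply. Call $k$ \emph{long} if $\ell_k<(1-2\eta)n_k$. There are infinitely many long indices. For a long $k$, Lemma~\ref{lem:flat} gives $\zeta_k\theta_k\ge\eta$. Hence
\begin{equation}\label{eq:long}
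\zeta_k>0,\qquad\bar h_k\le h^*,\qquad\theta_k\ge\eta^{-3},\qquad r_k\le\eta^4n_{k+1}.
\end{equation}
Let $e_k$ be the supremum of $\bar h_k|w|-h(w)$ over the factors $w$ of $p_k$. By periodicity it suffices to take $|w|\le n_k$, so $0\le e_k\le\bar h_kn_k$.

Let $k<k'$ be consecutive long indices, and put $q_k=\lfloor(1-2\eta)n_{k+1}\rfloor$. By Lemma~\ref{lem:structure}(b), a factor of $p_{k'}$ of length at most $q_k$ is a factor of $p_{k+1}$. It therefore consists of at most two factors of $p_k$ and at most $r_k$ other letters. Let $h^{\rm old}(w)$ be the part of the sum $h(w)$ that comes from letters occurring in $p_k$. Cutting an arbitrary factor $w$ of $p_{k'}$ into such pieces, we obtain
\begin{equation}\label{eq:old}
h^{\rm old}(w)\ge\bar h_k|w|-\lceil|w|/q_k\rceil\,(\bar h_kr_k+2e_k).
\end{equation}
We use this in two ways.

First, let $|w|\to\infty$. Every letter of $p_{k'}$ that is not in $p_k$ occurs at least once per period. Hence
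\[
\bar h_{k'}\ge\bar h_k-\frac{\bar h_kr_k+2e_k}{q_k}+\frac{G_{k'}-G_k}{n_{k'}}.
\]
Since $n_k\le\eta^3n_{k'}$, this implies
\begin{equation}\label{eq:balance}
g_{k'}-\eta^3g_k\le\bar h_{k'}-\bar h_k+\frac{\bar h_kr_k+2e_k}{q_k}.
\end{equation}

Second, let $|w|\le n_{k'}$. Then $\lceil|w|/q_k\rceil\le3n_{k'}/n_{k+1}$, and $\bar h_kr_k+2e_k\le3\eta^3\bar h_kn_{k+1}$ by \eqref{eq:long}. So \eqref{eq:old} gives $h(w)\ge\bar h_k|w|-9\eta^3h^*n_{k'}$. A full period shows that $\bar h_{k'}-\bar h_k+9\eta^3h^*\ge0$. Consequently
\begin{equation}\label{eq:disc}
e_{k'}/n_{k'}\le\bar h_{k'}-\bar h_k+18\eta^3h^*.
\end{equation}

Let $\langle\cdot\rangle$ denote the average over the first $N$ long indices, and let $N\to\infty$. The sequences $\bar h_k$, $g_k$ and $e_k/n_k$ are bounded, so the differences $\bar h_{k'}-\bar h_k$ telescope. By \eqref{eq:disc} and \eqref{eq:long},
\[
\langle e_k/q_k\rangle\le2\eta^3\langle e_k/n_k\rangle\le36\eta^6h^*+o(1).
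\]
Hence \eqref{eq:balance} gives
\begin{equation}\label{eq:avg}
(1-\eta^3)\langle g_k\rangle\le\langle\bar h_kr_k/q_k\rangle+72\eta^6h^*+o(1).
\end{equation}
We compare each term with $\langle\theta_k\rangle$. On the left, $g_k\ge\sigma\alpha\theta_k$. By Lemma~\ref{lem:flat},
\[
\frac{r_k}{n_{k+1}}\le\Bigl(\zeta_k-\frac{1-C\eps}{\theta_k}\Bigr)_+\le\frac{\zeta_k^2\theta_k}{4(1-C\eps)}.
\]
Since $\bar\vv_k\in K$ and $\zeta_k>0$, we have $\bar h_k\zeta_k^2\le4\alpha M(\alpha)$. Thus $\bar h_kr_k/q_k\le(1+C\eta)\alpha M(\alpha)\theta_k$. Finally, $\eta^6h^*\le32\eta\,\alpha M(\alpha)\theta_k$ by \eqref{eq:hstar} and \eqref{eq:long}. Dividing \eqref{eq:avg} by $\alpha\langle\theta_k\rangle$ yields $\sigma\le(1+C\eta)M(\alpha)$.
\end{proof}

\subsection{Small exponents}
It remains to show that, as $\alpha\to0$,
\begin{equation}\tag{VI}\label{eq:VI}
\Delta(\alpha)\le\delta^u+\delta^s-4c_*\alpha+o(\alpha).
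\end{equation}
The constant $4$ comes from an inequality familiar from the linear search problem \cite{BN}.

\begin{lemma}\label{lem:four}
For any positive numbers $n_k$, we have $\limsup_k(n_1+\dots+n_{k+1})/n_k\ge4$.
\end{lemma}

\begin{proof}
Let $\Sigma_k=n_1+\dots+n_k$ and $x_k=\Sigma_{k+1}/\Sigma_k>1$. Suppose that $\Sigma_{k+1}\le An_k$ for all large $k$, with $A<4$. Then $x_k\le A(1-1/x_{k-1})\le Ax_{k-1}/4$. So $x_k\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:VI}]
Here $o(1)$ denotes a quantity that tends to $0$ with $\alpha$, uniformly in $\omega$, once $t$ or $k$ is large enough. Let $\mathcal L(t)=(\delta^u+\delta^s)t-H(I(t))$. We may assume that $\mathcal L(t)\le5c_*\alpha t$ for all large $t$.

On $K$ we have $h\le\delta^uu$ and $h\le\delta^ss$. Since $H(I(t))\le h(I(t))$, the mean label of $[0,a(t))$ satisfies $\delta^uu-h\le C\alpha$. By compactness and the uniqueness of $\vv^+$, it equals $\vv^++o(1)$. Likewise, the mean label of $[-b(t),0)$ is $\vv^-+o(1)$. Therefore, for large $N$ and $k$,
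\begin{equation}\label{eq:means}
u[0,N)=(u^++o(1))N,\qquad u(I_k)=(1+u^-/s^-+o(1))\,\alpha n_{k+1}.
\end{equation}

Call $Z\subset I(t)$ \emph{redundant} if the letter at each position of $Z$ also occurs further to the left in $I(t)$. Then $H(I(t))\le h(I(t)\setminus Z)$, and so
\begin{equation}\label{eq:redundant}
\delta^uu\bigl(Z\cap[0,\infty)\bigr)+\delta^ss\bigl(Z\cap(-\infty,0)\bigr)\le\mathcal L(t)+O(1).
\end{equation}
In particular, $\#Z\le C\alpha t$ for large $t$.

Apply this to $Z=[n_k,n_k+\min\{a_k,n_k\})$, with $t$ chosen so that $a(t)=2n_k$. We get $a_k\le C\alpha n_k$. Hence $n_{k+1}\le Cn_k$ and $b_k\le C\alpha n_k$. So the intervals $Z_k=n_k+I_k$ consist of positive integers, and $|Z_k|\asymp\alpha n_k$.

If $i\in Z_k\cap Z_{k+1}$, then $\omega_{i-n_k}=\omega_{i-n_{k+1}}$, and both positions lie in $I_{k+1}$. Thus $(Z_k\cap Z_{k+1})-n_k$ is redundant in $I_{k+1}$, and
\[
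|Z_k\cap Z_{k+1}|\le C\alpha^2n_{k+2}\le C\alpha|Z_k|.
\]
The right endpoints of the $Z_k$ increase, and $Z_k\not\subset Z_{k+1}$, so the left endpoints increase as well. The sets $Z_k\setminus Z_{k+1}$, $k\ge k_0$, are therefore disjoint, and $u(Z_k\setminus Z_{k+1})\ge(1-C\alpha)u(I_k)$.

Now let $t_k=u[0,n_k+a_k)=(u^++o(1))n_k$. The union $Z_{k_0}\cup\dots\cup Z_k$ is redundant in $I(t_k)$. By \eqref{eq:redundant}, \eqref{eq:means} and Lemma~\ref{lem:four},
\[
\limsup_{k\to\infty}\frac{\mathcal L(t_k)}{t_k}\ge(c_*-o(1))\,\alpha\,\limsup_{k\to\infty}\frac1{n_k}\sum_{j=k_0}^kn_{j+1}\ge(4c_*-o(1))\,\alpha.\qedhere
\]
\end{proof}

\section{Dimensional relation between the basic set and the templates}\label{sec:relation}

In this section we prove Theorem~\ref{thm:vp}. Fix $0<\alpha<\beta$. Constants may now depend on $\alpha$ and $\beta$, but not on the small parameter $\eps$ or on the point $x$.

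\subsection{From a template to a set of orbits}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:vp}]
Let $\omega$ have rate $\beta$, with times $n_k$. Choose $\eps$ with $(1-\eps)\beta>(1+\eps)\alpha$, and apply Lemma~\ref{lem:blocks}. For each letter, with label $\vv$, choose a point of $E(\vv)$ uniformly at random, independently for different letters. Replace every occurrence of the letter by the chosen orbit segment. The segment for $\omega_i$ then starts at a non-random time $T_i$, with $T_0=0$. Let $x$ be the point that shadows this concatenation. Let $X$ be the compact set of possible values of $x$, and $\nu$ the distribution of $x$.

We claim that $X\subset\U(\alpha)$. The orbits of $x$ and $f^{T_{n_k}}x$ shadow the same segments during the times corresponding to $I(\beta n_{k+1})$. By Lemma~\ref{lem:blocks}(b), these times include $J_x((1-\eps)L\beta n_{k+1})$. Lemma~\ref{lem:geo}(a) gives
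\[
d(f^{T_{n_k}}x,x)\le Ce^{-(1-\eps)L\beta n_{k+1}}.
\]
For $T_{n_k}\le N<T_{n_{k+1}}$ we have $S_N\varphi(x)\le(1+\eps)Ln_{k+1}$. This proves the claim.

Let $x,x'\in X$ satisfy $d(x,x')\le e^{-(1+2\eps)Lt}$, with $t$ large. The times corresponding to $I(t)$ lie in $J_x((1+\eps)L(t+C))$. By Lemma~\ref{lem:geo}(b), the two orbits are less than $\rho$ apart at these times. Since the sets $E(\vv)$ are separated, $x$ and $x'$ come from the same choice for every letter that occurs in $I(t)$. As $|I(t)|\le Ct$,
\[
\nu\bigl(B(x,e^{-(1+2\eps)Lt})\bigr)\le\exp\bigl(-LH(I(t))+C\eps Lt\bigr).
\]
So at every point of $X$, the lower and upper local dimensions of $\nu$ are at least $(\ldim\omega-C\eps)/(1+2\eps)$ and $(\udim\omega-C\eps)/(1+2\eps)$, respectively. These numbers bound $\dim_HX$ and $\dim_PX$ from below \cite[Proposition~2.3]{Fa}. Let $\eps\to0$ and take the supremum over $\omega$.
\end{proof}

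\subsection{From an orbit to a template}
Fix $\alpha<\beta_1<\beta_2<\beta$ and a small $\eps>0$. Take $\rho$, $L$, $E$ and $\mu_y$ from Lemma~\ref{lem:count}. Periodic points form a countable set, so we consider a non-periodic $x\in\U(\beta)$.

Let $m_1<m_2<\cdots$ be the times $n\ge1$ at which $d(f^nx,x)$ is smaller than at all earlier positive times. Put $\tau_k=S_{m_{k+1}}\varphi(x)\asymp m_{k+1}$. The definition of $\U(\beta)$, with $N=m_{k+1}-1$, gives $d(f^{m_k}x,x)\le Ce^{-\beta\tau_k}$ for large $k$. For $j=1,2$, let $\Gamma_j$ be the graph on $\Z$ with the edges
\[
\{i,i+m_k\},\qquad k\ge k_0,\quad i\in J_x(\beta_j\tau_k).
\]
Thus $\Gamma_1\subset\Gamma_2$. The components of $\Gamma_1$ will give the letters of the template. The larger graph supplies a margin, which ensures that repetitions come in long intervals.

\begin{lemma}\label{lem:graphs}
If $k_0=k_0(x)$ is large enough, then the following hold.
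\begin{enumerate}
\item[(a)] If $i$ and $j$ lie in the same component of $\Gamma_2$, then $f^ix\in B_L(f^jx,\rho)$.
\item[(b)] If $\{i,j\}$ is an edge of $\Gamma_1$ and $\max\{|i|,|j|\}>R$, then $\{i+l,j+l\}$ is an edge of $\Gamma_2$ for $0\le l\le c_1R$. Here $c_1>0$ does not depend on $x$ or $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $\Gamma_2$ has at most $Cm_{k+1}$ edges of index $k$. By Lemma~\ref{lem:geo}(b), each of them joins two times at which the orbit points are at most $Ce^{-(\beta-\beta_2)\tau_k}$ apart. The sum of these distances over all edges tends to $0$ as $k_0\to\infty$. A shortest path uses each edge at most once, so (a) follows from the uniform continuity of $f,\dots,f^{L-1}$.

The endpoints of an edge of index $k$ have modulus at most $Cm_{k+1}$. For large $k$, the interval $J_x(\beta_2\tau_k)$ extends at least $cm_{k+1}$ beyond $J_x(\beta_1\tau_k)$ on the right. This gives (b).
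\end{proof}

By (a), we can choose points $y_i\in E$, $i\in\Z$, which are constant on each component of $\Gamma_2$ and satisfy $f^ix\in B_L(y_i,2\rho)$. Write $\mu_i=\mu_{y_i}$. Let $H_x(t)$ be the sum of $h_{\mu_i}$ over the components of $\Gamma_1$ that meet $J_x(t)$, with one term for each component.

\begin{lemma}\label{lem:extract}
If $\eps$ is small enough, then
\[
\liminf_{t\to\infty}\frac{H_x(t)}t\le(1+C\eps)\Delta(\alpha),\qquad\limsup_{t\to\infty}\frac{H_x(t)}t\le(1+C\eps)\overline\Delta(\alpha).
\]
\end{lemma}

\begin{proof}
To the component of $\Gamma_1$ containing $i$, assign a word of $\lfloor\mu_i(\varphi)/\eps\rfloor$ distinct letters, each with the label $(h_{\mu_i},\lambda^u(\mu_i),\lambda^s(\mu_i))/\mu_i(\varphi)\in K$. Use different letters for different components. Let $\omega$ be the concatenation of the words of all $i\in\Z$, the word of $0$ starting at position $0$. For an interval $J$ of times, let $\widehat J$ be the corresponding interval of positions.

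By Lemma~\ref{lem:count}, for $\psi\in\{\varphi,\phi^u,\phi^s\}$,
\[
\sum_{i\in J}\mu_i(\psi)=\sum_{i\in J}\psi(f^ix)+O(\eps|J|+L).
\]
So if $|J|\ge L/\eps$, then $\eps|\widehat J|$, $\eps u(\widehat J)$ and $\eps s(\widehat J)$ equal the sums of $\varphi$, $\phi^u$ and $\phi^s$ along $J$, up to factors $1+O(\eps)$.

Let $n_k$ be the total length of the words of the times in $[0,m_k)$. Then $\eps n_{k+1}=(1+O(\eps))\tau_k$ for large $k$. For $i\in J=J_x(\beta_1\tau_k)$, the times $i$ and $i+m_k$ have the same word. Since $0\in J$, it follows that $\omega_{j+n_k}=\omega_j$ for all $j\in\widehat J$. As $\alpha<\beta_1$, we have $\widehat J\supset I(\alpha n_{k+1})$ when $\eps$ is small and $k$ is large. Thus $\omega$ has rate $\alpha$.

Finally, for $J=J_x(t)$ with $t$ large, $\widehat J\subset I((1+C\eps)t/\eps)$ and $H_x(t)\le(1+C\eps)\eps H(\widehat J)$. The lemma follows.
\end{proof}

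\subsection{Covering}
Make the above choices for every non-periodic $x\in\U(\beta)$. Let $X(t,\sigma)$ be the set of these $x$ with $H_x(t)\le\sigma t$.

\begin{lemma}\label{lem:cover}
For all large $t$, the set $X(t,\sigma)$ can be covered by $e^{(\sigma+C\eps)t}$ sets of diameter at most $Ce^{-t}$.
\end{lemma}

\begin{proof}
Let $x\in X(t,\sigma)$, and put $J=J_x(t)$, $R=\sqrt t$ and $r=\lfloor c_1R\rfloor$. The \emph{context} of a time $i$ is the list of the $\Gamma_2$-components of $i,i+1,\dots,i+r-1$. Call $i\in J$ \emph{new} if no smaller element of $J$ has the same context. We claim that
\begin{equation}\label{eq:new}
\sum_{i\text{ new}}h_{\mu_i}\le\sigma t+CR.
\end{equation}
By Lemma~\ref{lem:graphs}(b), an edge of $\Gamma_1$ with an endpoint outside $[-R,R]$ joins two times with the same context. So a component of $\Gamma_1$ that avoids $[-R,R]$ contains at most one new time. Such components contribute at most $H_x(t)$ to the sum. Suppose instead that the component of $i$ meets $[-R,R]$, and follow a path from $i$ until it first enters this interval. This shows that $i$ has the same context as some time in $[-R,R]$. New times have distinct contexts, so at most $2R+1$ of them are of this kind. This proves \eqref{eq:new}.

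Scan $J$ from left to right. At a new time $i$, move on to $i+1$. At any other time $i$, note a smaller $j\in J$ with the same context, declare $[i,i+r)\cap J$ to be a \emph{copied interval} with source $j$, and move on to $i+r$. This splits $J$ into $O(\sqrt t)$ copied intervals and $O(\sqrt t)$ \emph{runs} of new times between them. By \eqref{eq:new}, there is a residue class modulo $L$ whose intersection $P$ with the runs satisfies
\begin{equation}\label{eq:P}
L\sum_{i\in P}h_{\mu_i}\le\sigma t+CR.
\end{equation}
The \emph{record} of $x$ has two parts:
\begin{enumerate}
\item[(i)] the interval $J$, its splitting, the sources, the residue class, and the point $y_i$ for the first time $i$ of each run;
\item[(ii)] the points $y_i$ for $i\in P$.
\end{enumerate}

The record determines the orbit on $J$ up to $3\rho$. Indeed, if $i$ lies in a run, then some recorded $y_j$ has $j\le i<j+L$, and $d(f^ix,f^{i-j}y_j)\le2\rho$. If $i$ lies in a copied interval, then the record names a smaller time of $J$ in the same component of $\Gamma_2$. Repeating this, we reach a time in a run without leaving the component. By Lemma~\ref{lem:graphs}(a), the whole reduction costs only one further error $\rho$. Since $6\rho<\rho_0$, Lemma~\ref{lem:geo}(a) shows that two points with the same record are at most $Ce^{-t}$ apart.

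There are $\exp(O(\sqrt t\log t))$ possibilities for part (i), with an implied constant depending on $E$ and $L$. Given part (i), by \eqref{eq:P} and Lemma~\ref{lem:count}, the number of possibilities for part (ii) is at most
\[
e^{\sigma t+CR}\Bigl(\sum_{y\in E}e^{-Lh_{\mu_y}}\Bigr)^{\#P}\le e^{\sigma t+CR+\eps L\#P}.
\]
Since $L\#P\le|J|+L\le Ct$ for large $t$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:vp}]
Let $\sigma>(1+C\eps)\Delta(\alpha)$. By Lemma~\ref{lem:extract} and the monotonicity of $H_x$, every non-periodic point of $\U(\beta)$ lies in $X(t,\sigma)$ for infinitely many integers $t$. Summing over the covers from Lemma~\ref{lem:cover} gives $\dim_H\U(\beta)\le\sigma+C\eps$.

If $\sigma>(1+C\eps)\overline\Delta(\alpha)$, then every such point lies in $X(t,\sigma)$ for all large integers $t$. So $\U(\beta)$ is a countable union of sets of upper box dimension at most $\sigma+C\eps$. Let $\eps\to0$ in both bounds.

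The remaining assertions of the theorem follow from the two inequalities, since the sets $\U(\alpha)$ decrease with $\alpha$ and both dimensions are countably stable.
\end{proof}

\section{Explicit formulas and rigidity}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:closed} and Corollary~\ref{cor:area}]
The function $\alpha\mapsto D(\alpha;\vv)$ is continuous. So Theorem~\ref{thm:closed} follows from Theorem~\ref{thm:vp}, \eqref{eq:I} and \eqref{eq:III}. If $f$ preserves area, then $\lambda^u(\mu)=\lambda^s(\mu)$ for every $\mu$. For $\varphi=\phi^u$ this gives $K=[0,\frac12\dim_H\Lambda]\times\{1\}\times\{1\}$. The two terms of $D$ then cross at $\alpha=3-2\sqrt2$, and the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
(a) Let $\alpha<\alpha_c$. Moving a maximum point of $\chi$ slightly towards $\vv^+$ gives a point $\vv\in K$ with $h>0$ and $\chi(\vv)>\alpha$. Then $D(\alpha;\vv)>0$, and Theorem~\ref{thm:closed} applies. On the other hand, $\dim_P\U(\alpha_c)\le\overline\Delta(\alpha)$ for all $\alpha<\alpha_c$. By \eqref{eq:IV}, the right-hand side tends to $0$ as $\alpha\uparrow\alpha_c$.

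(b) The upper bound follows from Theorem~\ref{thm:vp}, \eqref{eq:V} and the continuity of $M$. For the lower bound, let $\vv$ attain $M(\alpha)$, and put $\kappa=\alpha/\chi(\vv)\in[1-\eps,1)$. We have $u-\alpha>u^2/(u+s)\ge c$. So the first term of $D(\alpha;\vv)$ is at least $ch$, while the second is at most $Ch\eps^2$. For small $\eps$ we conclude that
\[
D(\alpha;\vv)=\frac h\alpha(1-\sqrt\kappa)^2\ge\frac h{4\alpha}(1-\kappa)^2=M(\alpha).
\]

(c) By Theorem~\ref{thm:vp}, $\Delta(\alpha+\alpha^2)\le\dim_H\U(\alpha)\le\Delta(\alpha-\alpha^2)$. Now use \eqref{eq:II} and \eqref{eq:VI}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
By the Franks--Manning theorem \cite{KH}, $f$ is topologically conjugate to a linear automorphism $A$. In particular it is mixing, and the Lyapunov exponents of $A$ are $\pm h$, where $h=h_{\rm top}(f)$. Let $\mu$ be the measure of maximal entropy of $f$. Ruelle's inequality gives $\lambda^u(\mu),\lambda^s(\mu)\ge h$, so $\alpha_c\ge h/2$. By Theorem~\ref{thm:asym}(a), $\dim_H\U(h/2)=0$ if and only if $\alpha_c=h/2$. This equality clearly holds if $f$ is smoothly conjugate to a linear automorphism.

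Conversely, if $\alpha_c=h/2$, then $\lambda^u(\mu)=\lambda^s(\mu)=h$. The potentials $-\phi^u$ and $-\phi^s$ have pressure zero, so $\mu$ is the equilibrium state of both. Two H\"older potentials with the same equilibrium state are cohomologous up to a constant \cite{Bow}. Hence every periodic orbit of $f$ has the exponents $\pm h$. By a theorem of de la Llave \cite{dlL}, a topological conjugacy between $C^\infty$ Anosov diffeomorphisms of $\mathbb T^2$ is $C^\infty$ if it preserves the Lyapunov exponents of all periodic orbits. This completes the proof.
\end{proof}

\end{document}
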